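\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Skew lines and the circuits of a point set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $n$ and $r$, the least number of minimal dependent subsets among $n$ pairwise non-parallel vectors spanning $\mathbb{R}^r$, and the least number of circuits in a simple matroid with $n$ elements and rank $r$.
This settles a conjecture of Laflamme and Szalkai from 1998.
The conjectured minimum is correct in every even rank, and in odd rank it fails on exactly one short interval of values of $n$.

The main tool is a sharp lower bound on the number of circuits through a point of a connected matroid.
We also treat matroids of any fixed girth when $n$ is large.
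\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a set of $n$ points spanning the real projective space of dimension $r-1$; equivalently, $P$ consists of $n$ pairwise non-parallel nonzero vectors spanning $\mathbb{R}^r$.
A \textit{circuit} of $P$ is a minimal dependent subset, such as three collinear points, or four coplanar points with no three collinear.
Write $c(P)$ for the number of circuits.
We study the following problem.

\begin{center}
Given $n$ and $r$, how small can $c(P)$ be?
\end{center}

The problem comes from stoichiometry, where circuits are called \textit{simplexes} and represent the minimal reactions among a list of chemical species.
Circuits are also the supports of the minimal codewords of a linear code, and excluding parallel vectors amounts to requiring minimum distance at least $3$.

If parallel vectors are permitted, the minimum is attained by $r$ parallel classes of nearly equal size.
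This was shown by Laflamme and Szalkai \cite{LS95}, and extended to matroids by D\'osa, Szalkai and Laflamme \cite{DSL}.
When parallel vectors are excluded, Laflamme and Szalkai \cite{LS98} conjectured that skew lines take the place of the parallel classes.

To describe their configuration, suppose that $n>r\geq 2$, and put
\[
\nu=n-r,\qquad k=\lfloor r/2\rfloor,\qquad q=\lceil \nu/k\rceil .
\]
Write $\nu=\nu_1+\dots+\nu_k$, where the parts differ by at most one and $\nu_1=q$.
Take $k$ lines that together have rank $2k$, and place $\nu_j+2$ points on the $j$th line.
The number of circuits of this set is
\[
L_k(\nu)=\sum_{j=1}^k\binom{\nu_j+2}{3}.
\]
For even $r$, call this set $S(n,r)$.
For odd $r$, delete one point from the first line, draw a new line through one of its remaining points and out of the span of the $k$ lines, and put two further points on the new line.
The resulting set $S(n,r)$ has $L_k(\nu)-(q-1)$ circuits.

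The conjecture is that $S(n,r)$ has the fewest circuits.
Apart from small values of $n$, it was proved for $r=3$ in \cite{LS98}, and for $r=4$ by B.~Szalkai and I.~Szalkai \cite{SS}.
Szalkai and Tuza \cite[Problem 2]{ST} list the general case as unsolved.
We solve it for all $n$ and $r$, both for real point sets and for arbitrary simple matroids.

\begin{theorem}\label{th:main}
Let $n>r\geq2$, and let $\nu,k,q$ be as above.
\begin{enumerate}
\item If $r$ is even, the minimum of $c(P)$ is $L_k(\nu)$. The minimum over all simple matroids with $n$ elements and rank $r$ is the same.
\item If $r$ is odd, the minimum of $c(P)$ is
\[
\begin{cases}
L_k(\nu)-(q-1) & \text{if } q\neq 3,\\
L_k(\nu)-3 & \text{if } q=3.
\end{cases}
\]
The minimum over all simple matroids is the same unless $3k<\nu<5k$, in which case it is $L_k(\nu)-6$.
\item If $r$ is even and $\nu\geq 2k$, or $r$ is odd and $\nu\geq 5k$, then every simple matroid attaining the minimum is isomorphic to the matroid of $S(n,r)$.
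\end{enumerate}
\end{theorem}

Thus $S(n,r)$ is optimal among real point sets except when $r$ is odd and $2k<n-r\leq 3k$.
In that range, a configuration containing the six vertices of a complete quadrilateral has one circuit fewer.

The proof shows that connected pieces of large rank are wasteful.
This rests on the next theorem, for which we define
\[
D_t(\nu)=\min\left\{\sum_{i=1}^t\binom{x_i+1}{2} \;:\; x_i\in\mathbb{Z}_{\geq0},\ \sum_{i=1}^t x_i=\nu\right\}.
\]

\begin{theorem}\label{th:point}
Let $M$ be a connected simple matroid with $n$ elements and rank $r\geq2$.
Then every element of $M$ lies in at least $D_{r-1}(n-r)$ circuits.
\end{theorem}

The bound is attained by the common point of $r-1$ concurrent lines whenever $n\geq 2r-1$.
For comparison, the usual argument by ear decompositions (see \cite{CH} for these decompositions in matroids) gives $n-r$ circuits through each element.
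We obtain a quadratic bound by projecting from a flat and adding many ears at once.

One can also forbid more dependencies.
A matroid has \textit{girth greater than $s$} if every set of at most $s$ elements is independent, so simple matroids are the case $s=2$.

\begin{theorem}\label{th:girth}
Fix $r\geq s\geq2$, and let $h=\lfloor r/s\rfloor$.
As $n\to\infty$, the least number of circuits in a matroid with $n$ elements, rank $r$ and girth greater than $s$ is
\[
(1+o(1))\,\frac{n^{s+1}}{h^s\,(s+1)!}.
\]
If $r=hs$ and $n$ is sufficiently large, the minimum is attained only by the direct sum of $h$ uniform matroids of rank $s$ whose sizes differ by at most one.
Both statements also hold among real point sets.
\end{theorem}

In contrast with Theorem \ref{th:main}, the exact statement here can fail for small $n$; an example is given in Section \ref{sec:constructions}.

The real numbers enter the lower bounds only through the fact that the Fano plane has no real representation.
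Consequently, the minimum over any infinite field of characteristic other than $2$ equals the real minimum in Theorem \ref{th:main}.
Over an infinite field of characteristic $2$, it equals the minimum for all simple matroids.

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the facts about matroids and the notation that we need.
Theorem \ref{th:point} is proved in Section \ref{sec:point}.
Section \ref{sec:plane} deals with rank $3$, and Section \ref{sec:lower} proves the lower bounds and the uniqueness in Theorem \ref{th:main}.
Section \ref{sec:girth} does the same for Theorem \ref{th:girth}.
The matching examples are in Section \ref{sec:constructions}.

\section{Preliminaries}\label{sec:prelim}

The standard facts used in this section can be found in \cite{Oxley}.

\subsection{Projection and connectivity}

Let $M$ be a matroid on a finite set $E$, with rank function $\rk$.
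We call the elements of $E$ points, and identify a subset of $E$ with the restriction of $M$ to it.
The \textit{nullity} of $X\subseteq E$ is $|X|-\rk(X)$, and the closure of $X$ is denoted $\overline{X}$.

The \textit{projection} of $M$ from $X$ is the contraction $M/X$.
It is the matroid on $E\setminus X$ in which $Y$ has rank $\rk(X\cup Y)-\rk(X)$.
Its circuits are the minimal nonempty sets of the form $C\setminus X$, where $C$ is a circuit of $M$.

Being equal or lying in a common circuit is an equivalence relation on $E$.
Its classes are the \textit{components} of $M$, and $M$ is \textit{connected} if there is only one.
In particular, a single point is connected.
A matroid is the direct sum of its components, and rank, nullity and the number of circuits are additive over direct sums.
If $M$ is connected, then
\begin{equation}\label{eq:conn}
\rk(X)+\rk(E\setminus X)>\rk(E)\qquad\text{whenever } \emptyset\neq X\subsetneq E.
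\end{equation}
In a simple matroid, the closure of a connected set is connected, since every added point lies in a circuit that meets the set.

An \textit{ear} of $X$ is a circuit of $M/X$ that is independent in $M$.
The following lemma is standard.

\begin{lemma}\label{th:ear}
Let $M$ be connected, and let $X$ be a nonempty, connected, proper subset of $E$.
Then $X$ has an ear.
For every ear $A$ of $X$, the set $X\cup A$ is connected, its nullity exceeds that of $X$ by one, and each $e\in X$ lies in a circuit $C$ with $C\setminus X=A$.
\end{lemma}

\begin{proof}
If $X$ had no ear, every independent subset of $E\setminus X$ would remain independent in $M/X$.
This would give $\rk(E\setminus X)=\rk(E)-\rk(X)$, contrary to (\ref{eq:conn}).

Let $A$ be an ear, and choose a circuit $C_0$ of $M$ with $C_0\setminus X=A$.
Since $A$ is independent, $C_0$ meets $X$, so $X\cup A$ is connected.
The claim about nullity holds because $\rk(X\cup A)=\rk(X)+|A|-1$.
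By connectivity, some circuit $C\subseteq X\cup A$ contains $e$ and a point of $A$.
The set $C\setminus X\subseteq A$ is dependent in $M/X$, and so equals $A$.
\end{proof}

\subsection{Notation}

We write $c(M)$ for the number of circuits of $M$.
As a summand of a direct sum, a \textit{line} means any simple matroid of rank $2$.
A line of nullity $a\geq0$ has $a+2$ points, and its number of circuits is
\begin{equation}\label{eq:line}
\binom{a+2}{3}=\sum_{j=1}^a\binom{j+1}{2}.
\end{equation}
A direct sum of lines is \textit{balanced} if their nullities differ by at most one.
The terms in (\ref{eq:line}) increase strictly.
Hence, among direct sums of $k$ lines with total nullity $\nu$, exactly the balanced one has the fewest circuits, and
\begin{equation}\label{eq:L}
L_k(\nu)=\sum_{i=1}^{\nu}\binom{\lceil i/k\rceil+1}{2}.
\end{equation}

The function $D_t(\nu)$ is non-increasing in $t$, and satisfies
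\begin{equation}\label{eq:D}
D_t(\nu)\geq\nu,\qquad D_t(\nu)\geq \frac{\nu^2}{2t}+\frac{\nu}{2}.
\end{equation}
The second inequality follows from Cauchy--Schwarz.

Three kinds of matroids of rank $3$ have special roles.
\begin{itemize}
\item For $a\geq1$, the matroid $B_a$ consists of a line with $a+1$ points and a line with three points, sharing one point. It has nullity $a$, and
\begin{equation}\label{eq:B}
c(B_a)=\binom{a+1}{3}+1+\binom a2=\binom{a+2}{3}-(a-1).
\end{equation}
\item The matroid $M(K_4)$ consists of the six intersection points of four general lines in a plane. It has nullity $3$ and $7$ circuits.
\item The Fano plane $F_7$ has nullity $4$ and $14$ circuits.
\end{itemize}

\section{Proof of Theorem \ref{th:point}}\label{sec:point}

We begin with a familiar count of independent sets.

\begin{lemma}\label{th:indep}
Let $m\geq2$. A simple matroid with $m+y$ points and rank at least $m$ has at least $\binom{y+2}{2}$ independent sets of size $m$.
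\end{lemma}

\begin{proof}
Fix an independent set $I$ of size $m$, and sort the independent $m$-sets by their parts outside $I$.
The empty part occurs once.
If $p\notin I$, then $I\cup\{p\}$ is either independent or contains a unique circuit, and that circuit has at least two points in $I$.
Hence the part $\{p\}$ occurs at least twice.
Any two points outside $I$ are independent and can be extended to an independent $m$-set using points of $I$, so each pair occurs at least once.
The total is at least $1+2y+\binom y2=\binom{y+2}{2}$.
\end{proof}

The next lemma enlarges a connected flat, and produces a number of new circuits that is quadratic in the gain in nullity.

\begin{lemma}\label{th:step}
Let $M$ be connected and simple, let $F\neq E$ be a connected flat, and let $e\in F$.
There is a connected flat $F'\supsetneq F$ with the following property.
If the nullity of $F'$ exceeds that of $F$ by $x$, then at least $\binom{x+1}{2}$ circuits through $e$ are contained in $F'$ and not in $F$.
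\end{lemma}

\begin{proof}
Let $A$ be an ear of $F$ of minimum size, say $|A|=j+1$.
Since $F$ is a flat, $M/F$ has no loops, so $j\geq1$.
Let $F'=\overline{F\cup A}$.
This flat is connected by Lemma \ref{th:ear}, and has rank $\rk(F)+j$.
Hence $Y=F'\setminus F$ has $j+x$ points, and has rank $j$ in $M/F$.

Suppose that $A'\subseteq Y$ has size $j+1$ and is independent in $M$.
It is dependent in $M/F$, so it contains a circuit of $M/F$, and this circuit is an ear of $F$.
By the choice of $A$, that ear is all of $A'$.
Thus every independent $(j+1)$-subset of $Y$ is an ear.

In $M$, the set $Y$ is simple, and it has rank at least $j+1$ because it contains $A$.
Lemma \ref{th:indep}, with $m=j+1$ and $y=x-1$, gives at least $\binom{x+1}{2}$ ears in $Y$.
By Lemma \ref{th:ear}, each is of the form $C\setminus F$ for a circuit $C$ through $e$.
These circuits are distinct and lie in $F'$.
\end{proof}

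\begin{proof}[Proof of Theorem \ref{th:point}]
Starting from the flat $\{e\}$ and applying Lemma \ref{th:step} repeatedly, we obtain connected flats
\[
\{e\}=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_t=E.
\]
Their ranks increase strictly, so $t\leq r-1$.
The gains in nullity $x_1,\dots,x_t$ sum to $n-r$.
The circuits found at step $i$ lie in $F_i$ and not in $F_{i-1}$, so no circuit is found twice.
Hence $e$ lies in at least $\sum_i\binom{x_i+1}{2}\geq D_{r-1}(n-r)$ circuits.
\end{proof}

\begin{corollary}\label{th:total}
A connected simple matroid $M$ of rank $r\geq2$ and nullity $\nu$ satisfies
\[
c(M)\geq\sum_{i=1}^{\nu}D_{r-1}(i).
\]
\end{corollary}

\begin{proof}
Start with a single point and add one ear at a time.
By Lemma \ref{th:ear}, this gives connected sets $X_0\subsetneq X_1\subsetneq\dots\subsetneq X_\nu=E$, where $X_i$ has nullity $i$.
For $i\geq1$, the rank of $X_i$ is between $2$ and $r$.
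Applying Theorem \ref{th:point} in $X_i$ to a point of $X_i\setminus X_{i-1}$, we find at least $D_{r-1}(i)$ circuits contained in $X_i$ and not in $X_{i-1}$.
\end{proof}

\section{Circuits in the plane}\label{sec:plane}

For large real point sets, the following lemma is the result of \cite{LS98}.
We need it for all matroids and all sizes, and so give a direct proof.

\begin{lemma}\label{th:plane}
Let $Q$ be a simple matroid of rank $3$ and nullity $a\geq1$, isomorphic to neither $M(K_4)$ nor $F_7$.
Then
\begin{equation}\label{eq:plane}
c(Q)\geq\binom{a+2}{3}-(a-1).
\end{equation}
If $a\geq5$, equality holds only for $Q\cong B_a$.
\end{lemma}

\begin{proof}
Let $m=a+3$ be the number of points.
The circuits of $Q$ are the collinear triples and the $4$-sets with no collinear triple.
Let $\Lambda$ be a longest line, let $\ell=|\Lambda|$, and let $y=m-\ell$.
If $y=1$, then $c(Q)=\binom{a+2}{3}$, and both claims hold.
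So assume that $y\geq2$.

First suppose that $\ell\geq4$.
We sort circuits by their parts outside $\Lambda$.
There are $\binom{\ell}{3}$ circuits inside $\Lambda$.
Let $p,p'\notin\Lambda$ be distinct.
If the line $\overline{\{p,p'\}}$ contains a point of $\Lambda$, then the part $\{p,p'\}$ occurs $\binom{\ell-1}{2}+1$ times.
Otherwise it occurs $\binom{\ell}{2}$ times, which is more.
Each triple outside $\Lambda$ occurs at least once.
Indeed, either it is collinear, or the three lines it spans miss some point of $\Lambda$, and this point completes it to a circuit.
Therefore
\[
c(Q)\geq\binom{\ell}{3}+\binom y2\left(\binom{\ell-1}{2}+1\right)+\binom y3 .
\]
The right side of (\ref{eq:plane}) equals
\[
\binom{\ell}{3}+(y-1)\binom{\ell}{2}+\ell\binom{y-1}{2}+\binom{y-1}{3}-(\ell+y-4).
\]
Subtracting this from our lower bound leaves
\[
\binom{y-1}{2}\binom{\ell-2}{2}-(y-2)(\ell-3)=\frac{(y-2)(\ell-3)\bigl((y-1)(\ell-2)-4\bigr)}{4}.
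\]
This is nonnegative, and vanishes only if $y=2$ or $(y,\ell)=(3,4)$.
For $m\geq8$, equality in (\ref{eq:plane}) therefore requires that there be just two points off $\Lambda$, collinear with a point of $\Lambda$.
That is, $Q\cong B_a$.

Now suppose that $\ell\leq3$, and let $\tau$ be the number of three-point lines.
A $4$-set contains at most one of them, so
\[
c(Q)=\binom m4-(m-4)\tau .
\]
For $m=4$ this is $1$.
For $m=5$ we have $\tau\leq2$, so $c(Q)\geq3$.
For $m=6$ we have $\tau\leq4$, with equality only for $M(K_4)$, so $c(Q)\geq9$.
For $m=7$ we have $\tau\leq7$, with equality only for $F_7$, so $c(Q)\geq17$.
The corresponding values of the right side of (\ref{eq:plane}) are $1,3,8,17$.

For $m\geq8$, counting pairs gives $\tau\leq m(m-1)/6$, and hence
\[
c(Q)\geq\binom{m-1}{3}+\frac{(m-1)\bigl(m(m-6)(m-7)-24\bigr)}{24}.
\]
For $m\geq9$ this exceeds $\binom{m-1}{3}$.
For $m=8$ it exceeds $32$, whereas the right side of (\ref{eq:plane}) is $31$.
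\end{proof}

\section{Lower bounds of Theorem \ref{th:main}}\label{sec:lower}

Two lemmas allow us to trade components for lines.

\begin{lemma}\label{th:one}
Let $k\geq2$, and let $M$ be a connected simple matroid of nullity $\nu$ whose rank is between $2$ and $2k+1$.
Then $c(M)\geq L_k(\nu)$, with strict inequality if $\nu\geq2$.
\end{lemma}

\begin{proof}
By Corollary \ref{th:total}, $c(M)\geq\sum_{i=1}^\nu D_{2k}(i)$.
We compare this sum with (\ref{eq:L}) term by term.
Let $u=\lceil i/k\rceil-1$, so that $i\geq ku+1$.
By (\ref{eq:D}),
\[
D_{2k}(i)\geq\frac{i^2}{4k}+\frac i2>\frac{ku^2}{4}+\frac u2+\frac{ku+1}{2}\geq\binom{u+2}{2}-\frac12 .
\]
Since $D_{2k}(i)$ is an integer, it is at least $\binom{u+2}{2}$, which is the $i$th term of (\ref{eq:L}).
For $i=2$ that term is $1$, while $D_{2k}(2)\geq2$.
\end{proof}

\begin{lemma}\label{th:two}
Let $M$ be a direct sum of two connected simple matroids of rank $3$, with total nullity $\nu$.
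Then $c(M)\geq L_3(\nu)$, with strict inequality if $\nu\geq5$.
\end{lemma}

\begin{proof}
By Corollary \ref{th:total}, $c(M)$ is at least the sum of two initial segments of the increasing sequence $D_2(j)=\lfloor (j+1)^2/4\rfloor$, with $\nu$ terms in all.
Hence
\[
c(M)-L_3(\nu)\geq\sum_{i=1}^{\nu}\delta_i,\qquad\text{where}\quad \delta_i=D_2(\lceil i/2\rceil)-\binom{\lceil i/3\rceil+1}{2}.
\]
The values $\delta_1,\dots,\delta_{16}$ are
\[
0,\ 0,\ 1,\ -1,\ 1,\ 1,\ 0,\ 0,\ 3,\ -1,\ 2,\ 2,\ 1,\ 1,\ 5,\ -1 .
\]
Their partial sums are nonnegative, and are positive from the fifth on.
For $i\geq17$, inequality (\ref{eq:D}) gives
\[
\delta_i\geq\frac{i^2}{16}+\frac i4-\frac{(i+2)(i+5)}{18}=\frac{(i-4)(i-16)}{144}-1>-1,
\]
so the integer $\delta_i$ is nonnegative.
\end{proof}

\begin{proof}[Proof of the lower bounds and of claim 3 in Theorem \ref{th:main}]
Let $M$ be a simple matroid of rank $r$ and nullity $\nu$.
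We write $M$ as the direct sum of its components, and modify the list of summands in two stages.
\begin{enumerate}
\item Replace each summand of rank $\rho\geq4$ by a balanced sum of $\lfloor\rho/2\rfloor$ lines with the same total nullity, together with a single point if $\rho$ is odd.
\item While there are two summands of odd rank, replace them by a balanced sum of one, two or three lines with the same total rank and nullity.
\end{enumerate}
Here a line with two points is kept as one summand of rank $2$.

No replacement increases the number of circuits.
For the first stage, and for a pair of summands of ranks $1$ and $3$, this is Lemma \ref{th:one}.
For ranks $3$ and $3$ it is Lemma \ref{th:two}, and for ranks $1$ and $1$ it is trivial.
The strict inequalities in these lemmas also show:
\begin{itemize}
\item[($*$)] A replacement that preserves the number of circuits creates a line of nullity at most $1$.
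\end{itemize}
Let $M'$ be the resulting matroid.

\medskip\noindent\textbf{Even rank.}
In this case $M'$ is a direct sum of $k$ lines, so $c(M)\geq c(M')\geq L_k(\nu)$.
Suppose that equality holds throughout and that $\nu\geq2k$.
Then $M'$ is balanced, so all its lines have nullity at least $2$.
By ($*$), no replacement was made, and $M\cong S(n,r)$.

\medskip\noindent\textbf{Odd rank.}
Exactly one summand of odd rank remains.
If it is a point, group it with one of the lines.
Then $M'$ is the direct sum of $k-1$ lines and a matroid $Q$ of rank $3$, which is either a component of $M$ or the sum of a line and a point.
Let $a$ be the nullity of $Q$.

Suppose first that $Q$ is neither $M(K_4)$ nor $F_7$.
By Lemma \ref{th:plane},
\[
c(Q)\geq\sum_{j=1}^a w_j,\qquad\text{where } w_1=1 \text{ and } w_j=\binom{j+1}{2}-1\text{ for } j\geq2.
\]
Thus $c(M')$ is at least a sum of $\nu$ terms, taken from the sequence $(w_j)$ and from $k-1$ copies of the sequence $\bigl(\binom{j+1}{2}\bigr)$.
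For $j\geq2$ we have $\binom j2<w_j<\binom{j+1}{2}$.
So the least possible sum uses all terms of index below $q$, then $w_q$, and then as many other terms of index $q$ as are needed.
This gives
\begin{equation}\label{eq:generic}
c(M')\geq L_k(\nu)-(q-1).
\end{equation}
If $q\geq2$, equality requires that $a=q$ and that each of the $k-1$ lines have nullity $q-1$ or $q$.

Next suppose that $Q$ is $M(K_4)$ or $F_7$.
Then $c(Q)=\binom{a+2}{3}-\sigma$, where $(a,\sigma)=(3,3)$ or $(4,6)$, respectively.
Replace $Q$ by a line of nullity $a$, and write the number of circuits of the resulting sum of $k$ lines as $L_k(\nu)+\eta$.
Then $\eta\geq0$ and
\[
c(M')=L_k(\nu)+\eta-\sigma .
\]
If $\nu\leq(a-1)k$, another line has nullity at most $a-2$.
Moving a point to it from the line of nullity $a$ shows that $\eta\geq\binom{a+1}{2}-\binom a2=a$.
If $\nu\geq(a+1)k$, another line has nullity at least $a+2$, and moving a point the other way shows that $\eta\geq a+2$.
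Finally, if $a=4$ and $\nu\leq2k$, another line has nullity at most $1$, and $\eta\geq10-3=7$.

For $Q\cong M(K_4)$, we conclude that $c(M')\geq L_k(\nu)-3$ when $2k<\nu<4k$, and that $c(M')\geq L_k(\nu)$ otherwise.
This can fall below the right side of (\ref{eq:generic}) only when $q=3$.

For $Q\cong F_7$, we conclude that $c(M')\geq L_k(\nu)-6$ when $3k<\nu<5k$, that $c(M')\geq L_k(\nu)-2$ when $q=3$, and that $c(M')\geq L_k(\nu)$ otherwise.
In this case $F_7$ is a component of $M$, so $M$ is not the matroid of a real point set.

These estimates and (\ref{eq:generic}) give the lower bounds in claim 2.

Now let $\nu\geq5k$, and suppose that $c(M)=L_k(\nu)-(q-1)$.
Then $Q$ is neither $M(K_4)$ nor $F_7$, and equality holds in (\ref{eq:generic}).
Hence $a=q\geq5$, Lemma \ref{th:plane} gives $Q\cong B_q$, and the lines have nullity $q-1$ or $q$.
In particular, $Q$ is connected and no line has nullity at most $1$.
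By ($*$), no replacement was made, and $M\cong S(n,r)$.
\end{proof}

\section{Lower bound of Theorem \ref{th:girth}}\label{sec:girth}

Throughout this section, $r\geq s\geq2$ are fixed, and $M$ is a connected matroid of rank at most $r$ and girth greater than $s$.
We show that if $M$ has few circuits, then a single flat of rank $s$ contains almost all of its points.

We use Ramsey's theorem and its product version \cite{GRS}, and the following consequence of Tutte's linking theorem \cite{Tutte}.
For the form in which the two restrictions are preserved, see \cite[Section 8.5]{Oxley}.

\begin{theorem}[Linking theorem]\label{th:linking}
Let $X,Y$ be disjoint nonempty sets of points in a connected matroid.
There is a set $Z$, disjoint from $X\cup Y$, such that projection from $Z$ leaves the restrictions to $X$ and to $Y$ unchanged, and $X\cup Y$ has rank less than $\rk(X)+\rk(Y)$ in the projection.
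\end{theorem}

\begin{lemma}\label{th:twoflats}
There is a constant $t>s$, depending only on $s$, with the following property.
Let $X,Y$ be disjoint sets of $t$ points of $M$ that span different flats of rank $s$.
Then some circuit of $M$ contains at least $s+2$ points of $X\cup Y$.
\end{lemma}

\begin{proof}
We first find a projection $M/Z$ in which $X$ and $Y$ are unchanged and $X\cup Y$ has rank between $s+1$ and $2s-1$.
If $\rk(X\cup Y)<2s$, take $Z=\emptyset$.
Otherwise, project from the points given by Theorem \ref{th:linking} one at a time, and stop when the rank of $X\cup Y$ drops to $2s-1$.

Work in $M/Z$, where $X$ and $Y$ are uniform of rank $s$.
If $t$ is large, the product Ramsey theorem gives $s$-sets $X_0\subseteq X$ and $Y_0\subseteq Y$ such that the rank of $X'\cup Y'$, for $X'\subseteq X_0$ and $Y'\subseteq Y_0$, depends only on $|X'|$ and $|Y'|$.
The sets $X_0$ and $Y_0$ are independent and their union is dependent.
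So the union contains a circuit $C$ that meets both.

Let $p\in C\cap X_0$ and $p'\in X_0\setminus C$.
The set $(C\setminus\{p\})\cup\{p'\}$ has the same rank as $C$, and hence as $C\setminus\{p\}$.
So $C$ spans $p'$.
The same holds for $Y_0$, and therefore $C$ spans $X\cup Y$.
It follows that $|C|\geq s+2$.
Being a circuit of $M/Z$, the set $C$ is contained in a circuit of $M$.
\end{proof}

\begin{lemma}\label{th:oneflat}
If $M$ has $N$ points, then $c(M)\geq(1-o(1))\binom{N}{s+1}$ as $N\to\infty$, uniformly in $M$.
\end{lemma}

\begin{proof}
We may assume that $c(M)\leq\binom{N}{s+1}$.
Call a set of $s+2$ points \textit{bad} if it is contained in a circuit.
Circuits have at most $r+1$ points, so there are $O(N^{s+1})$ bad sets.

Take $t>r$ as in Lemma \ref{th:twoflats}.
By Ramsey's theorem, there is a constant $u$ such that every $u$-set has a $t$-subset whose $(s+1)$-subsets are all dependent or all independent.
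In the second case the $t$-subset, being dependent, contains a circuit with at least $s+2$ points.
Hence every $u$-set with no bad subset contains a $t$-set of rank $s$.

Fix $\varepsilon>0$, and let $U,U'$ be sets of at least $\varepsilon N$ points each.
Sample $u$ points from $U$ and $u$ points from $U'$, uniformly and independently.
With probability $1-O_\varepsilon(1/N)$, the $2u$ points are distinct and include no bad set.
In that event each sample contains a $t$-set of rank $s$, and by Lemma \ref{th:twoflats} the two $t$-sets span the same flat.
Thus:
\begin{itemize}
\item[($**$)] With probability $1-o(1)$, a point of the second sample lies in the span of some $s$ points of the first.
\end{itemize}

Let $\Gamma$ be a flat of rank $s$ with the most points.
Taking $U=U'=E$ in ($**$) and using a union bound, we get $u\binom us|\Gamma|/N\geq1-o(1)$.
So $|\Gamma|\geq\gamma N$ for a constant $\gamma>0$ and all large $N$.

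Let $0<\varepsilon\leq\gamma$.
If $|E\setminus\Gamma|\geq\varepsilon N$, we may take $U=\Gamma$ and $U'=E\setminus\Gamma$, and then the event in ($**$) is impossible.
Hence $|\Gamma|>(1-\varepsilon)N$ once $N$ is large in terms of $\varepsilon$.
Every $(s+1)$-subset of $\Gamma$ is a circuit, and the lemma follows.
\end{proof}

Now consider any matroid with $n>r$ points, rank $r$ and girth greater than $s$.
Suppose that $j$ of its components contain a circuit.
Each of these has rank at least $s$, so $1\leq j\leq h$.
The other components are single points, and there are at most $r$ of them.
By Lemma \ref{th:oneflat}, for every $\varepsilon>0$ a component with $N$ points has at least $(1-\varepsilon)N^{s+1}/(s+1)!-O_\varepsilon(1)$ circuits.
By convexity, the whole matroid has at least
\begin{equation}\label{eq:girth}
(1-o(1))\,\frac{n^{s+1}}{j^s\,(s+1)!}
\end{equation}
circuits.
This is the lower bound of Theorem \ref{th:girth}.

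Comparing (\ref{eq:girth}) with the example in Section \ref{sec:constructions}, we see that a minimizer has $j=h$ when $n$ is large.
If $r=hs$, it then has exactly $h$ components, all of rank $s$, and the girth condition makes them uniform.
The differences $\binom{N+1}{s+1}-\binom{N}{s+1}=\binom Ns$ increase strictly for $N\geq s$, so the sizes of the components differ by at most one.

\section{Constructions}\label{sec:constructions}

The examples in this section attain the lower bounds proved above, and so complete the proofs of Theorems \ref{th:main} and \ref{th:girth}.
A direct sum of real point sets is realized by placing them in independent subspaces.

\subsection{Examples for Theorem \ref{th:main}}

Start with a balanced sum of $k$ lines of total nullity $\nu$.
It has rank $2k$ and $L_k(\nu)$ circuits, which settles the case of even $r$.

For odd $r$, replace one of the lines by a matroid of rank $3$ with the same nullity.
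There is always a line of nullity $q$.
Replacing it by $B_q$ gives $S(n,r)$, and by (\ref{eq:B}) this saves $q-1$ circuits.
If $q=3$, we may use $M(K_4)$ instead, which is real and saves $10-7=3$ circuits.
If $3k<\nu<5k$, some line has nullity $4$, and replacing it by $F_7$ saves $20-14=6$ circuits.

\subsection{Examples for Theorems \ref{th:point} and \ref{th:girth}}

For Theorem \ref{th:point}, suppose that $n\geq2r-1$, and write $n-r=x_1+\dots+x_{r-1}$ with positive parts that differ by at most one.
Take $r-1$ lines through a point $e$ that together have rank $r$, and put $x_i+1$ further points on the $i$th line.
This set is connected.
The circuits through $e$ are the collinear triples through $e$, and there are $\sum_i\binom{x_i+1}{2}=D_{r-1}(n-r)$ of them.

For Theorem \ref{th:girth}, take the direct sum of $r-hs$ single points and $h$ sets of vectors in general position in $\mathbb{R}^s$, with sizes as equal as possible and $n$ points in all.
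Its circuits are the $(s+1)$-subsets of these $h$ sets, so it has $(1+o(1))\,n^{s+1}/(h^s(s+1)!)$ circuits.

This last example need not be optimal for small $n$, even when $s$ divides $r$.
For $s=3$, $r=12$ and $n=18$, the four summands have sizes $4,4,5,5$, giving $12$ circuits.
The direct sum of three copies of the cycle matroid of $K_{2,3}$ is real, has the same rank, size and girth, and has only $9$ circuits.

\end{document}
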